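# The Hodge and Tate conjectures for log abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a log abelian variety over a log point, and let $B$ be its abelian part. We prove that a Hodge class on $A$ is algebraic, in the sense of Ito, Kato, Nakayama and Usui, if and only if its leading term on $B$ is algebraic. We also prove that the Tate conjecture for $B$ implies the log Tate conjecture for $A$. In particular, both logarithmic conjectures hold in every codimension for totally degenerate log abelian varieties. This includes Weil classes in every dimension.

2020 Mathematics Subject Classification: Primary 14C30; Secondary 14A21, 14C25, 14D06, 14K99.

Keywords and Phrases: log abelian varieties, log Hodge conjecture, log Tate conjecture, 1-motives, Weil classes.

## 1 Introduction

The limit of a degenerating family of abelian varieties can be described as a log abelian variety [KKN1, KKN2], and this limit retains the cohomology of the smooth members. Over a log point, Zhao [Zha] proved that homomorphisms of log abelian varieties embed into homomorphisms of Tate modules. In the polarised case he also proved Poincaré reducibility and the semisimplicity of endomorphism algebras. These results concern $H^1$. The question for the whole cohomology ring is which classes are algebraic.

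Ito, Kato, Nakayama and Usui [IKNU] conjecture that Hodge classes and Tate classes on projective vertical log smooth varieties are spanned by Chern characters of vector bundles on log modifications. Kato, Nakayama and Usui [KNU1, KNU2] add a version with negative $K$-groups and a stronger version over finite fields. The cases verified in [IKNU, §6] concern $H^2$ and homomorphisms between the $H^1$ of curves.

Two difficulties appear in higher codimension. First, cycles on the components of a singular variety need not glue, and Bloch showed that Hodge classes on singular varieties need not come from vector bundles [Ja, App. A]. Second, log abelian varieties carry Weil classes, whose algebraicity on smooth abelian varieties is open in general; see [Ma, OA2] for low dimensions. Kontsevich proposed to disprove the Hodge conjecture by specialising these classes to a totally degenerate limit [Zhk]. Amini and Piquerez [AP] construct tropical cycles in the rationally triangulable case, but their result does not provide vector bundles on the degenerate fibre.

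We reduce both logarithmic conjectures for a log abelian variety to the classical conjectures for its abelian part $B$, see Theorem 3.2 and Theorem 3.3. They therefore hold whenever $\dim B\le 3$, whatever the toric rank. With the Tate conjecture for abelian varieties over finite fields, recently obtained from [OA1] and [Mi1], the log Tate conjecture follows for every log abelian variety over a finite log point. Over $\mathbb C$ we also show, with no hypothesis on $B$, that numerical and homological equivalence agree and that the algebra of algebraic correspondences is semisimple (Corollary 3.5). We make no claim about cycles on the smooth members of a family.

In section 2, we regard the log 1-motive $[Y\to G_{\log}]$ as an ordinary 1-motive over a torus. We lift Tate classes to the motivic cohomology of the stack $G/Y$ in Theorem 2.1. For 1-motives, Jossen [Jo] determined the unipotent part of the $\ell$-adic monodromy over number fields, and André [An] showed that Hodge tensors are morphisms of Nori motives. We need actual motivic cohomology classes. To get them we combine Kummer theory, in the manner of Ribet and Jossen, with Iwanari's Tannaka duality [Iw] and cell modules as in [KM]. Proposition 2.1 is a homotopy coherent version of an idea from O'Sullivan's work [OS].

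In section 3, we prove that the motivic classes on $G/Y$ are exactly the Chern characters on Mumford's models (Theorem 3.1). The group $Y$ acts freely on the special fibre, so the obstruction to extending a class across that fibre lies in a negative $G$-group of a scheme, which vanishes. We then deduce the main theorems. The appendix collects the known results on motives that we use.

## 2 Motivic classes on log 1-motives

Let $k$ be a field with separable closure $k^s$, and let $\ell$ be a prime invertible in $k$. Let $S=(\operatorname{Spec}k,M_S)$ be an fs log point with a chart $P\to M_S$ inducing $P\cong M_S/\mathcal O_S^\times$. It is *standard* if $P=\mathbb N$.

A log abelian variety $A$ over $S$ is given by a pointwise polarisable log 1-motive $[u:Y\to G_{\log}]$, see [KKN2, Thm. 3.4, Thm. 4.6]. Here $G$ is an extension of an abelian variety $B$ by a torus $T$ with character group $X$. We call $A$ *split* if $X$ and $Y$ are constant, and *totally degenerate* if $B=0$. Polarisability is not used in this section.

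Put $\mathbb T=\operatorname{Spec}k[P^{\rm gp}]$. After extension to $k^s$, both $G_{\log}(S)$ and $G(\mathbb T)$ equal $G(k^s)\oplus\operatorname{Hom}(X,P^{\rm gp})$. So $u$ defines a 1-motive
$$M=[Y\to G_{\mathbb T}]$$
over $\mathbb T$. The log fundamental group of $S$ is a quotient of $\pi:=\pi_1(\mathbb T,1)$. We have $V_\ell A=V_\ell M$ as $\pi$-modules, since both are formed from the solutions of $\ell^ng=u(y)$.

Put $H^m(A)=\bigwedge^m(V_\ell A)^\vee$. The weight filtration $W$ of $H^1(A)$ has graded pieces $Y^\vee\otimes\mathbb Q_\ell$, $H^1(B)$ and $X\otimes\mathbb Q_\ell(-1)$, of weights $0$, $1$ and $2$. Hence
$$\operatorname{gr}^W_0\big(H^m(A)(r)\big)=\bigoplus_{\substack{a+2j+c=m\\ j+c=r}}{\textstyle\bigwedge^a}Y^\vee\otimes H^{2j}(B)(j)\otimes{\textstyle\bigwedge^c}X.\tag{2.1}$$
If $k=\mathbb C$, the Hodge realisation [De] of the fibre $M_1$ gives a mixed Hodge structure $H^m(A,\mathbb Q)$, with a monodromy action of $\pi_1(\mathbb T(\mathbb C))$. This is the nilpotent orbit defining the log Hodge structure of $A$ [KKN1].

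**Definition 2.1.**

1. If $k$ is finitely generated over its prime field, a *Tate class* is a $\pi$-invariant element of $H^m(A)(r)$.
2. If $k=\mathbb C$, a *Hodge class* is a monodromy invariant element of $H^m(A,\mathbb Q)(r)$ lying in $W_0\cap\mathrm{Fil}^0$.

Tate classes also lie in $W_0$, by the Weil conjectures for $B$. In both cases the *leading term* $\lambda(v)$ of $v$ is its image in (2.1). In bases of $X$ and $Y$, it is a finite collection of classes on $B$, which we call its components.

For the rest of this section $A$ is split. Let $Z=[G_{\mathbb T}/Y]$, where $Y$ acts by translation. For a presheaf of spectra $\mathcal F$ we *define* $\mathcal F(Z)$ as the homotopy fixed points $\mathcal F(G_{\mathbb T})^{hY}$. Let $Z_1$ be the geometric fibre at $1\in\mathbb T$.

**Lemma 2.1.** *There is a canonical ring isomorphism $H^*(A)\cong H^*(Z_1,\mathbb Q_\ell)$.*

*Proof.* Multiplication by $\ell^n$ on $Z$ is a torsor under $T_\ell M/\ell^n$. These torsors give a map $H^1(A)\to H^1(Z_1)$. It identifies $W_0$ with $H^1(Y,\mathbb Q_\ell)$, and its composite with restriction to $H^1(G)$ is the natural surjection. Translations act trivially on $H^*(G)=\bigwedge^*H^1(G)$. So the multiplicative spectral sequence $H^a(Y,H^b(G))\Rightarrow H^{a+b}(Z_1)$ degenerates, and the lemma follows. ∎

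**Definition 2.2.** A class in $H^m(A)(r)$ is *motivic* if it is the realisation of an element of the motivic cohomology group $H^m_{\mathcal M}(Z,\mathbb Q(r))$.

We use the notation of the appendix. In $\mathrm{DA}(\mathbb T,\mathbb Q)$ put
$$\mathsf M(Z)=\mathsf M(G_{\mathbb T})_{hY},\qquad h=\operatorname{Cone}\big(Y\otimes\mathbf 1\xrightarrow{u}\mathsf M_1(G)\big)[-1].$$
Both are constructible, as the classifying space of $Y$ is a finite complex. The object $h$ has a filtration with graded pieces $X^\vee\otimes\mathbf 1(1)$, $h(B)$ and $Y\otimes\mathbf 1$.

**Lemma 2.2.** *There is a morphism $\alpha:\mathsf M(Z)\to h[1]$ which identifies the realisation of $h^\vee$ with $H^1(A)$. This identification respects the filtrations and, up to signs, their graded pieces. The realisation of any morphism $\mathbf 1\to\bigwedge^mh^\vee(r)$ is a motivic class.*

*Proof.* The nerve $N_\bullet=Y^\bullet\times G_{\mathbb T}$ of the action is a simplicial abelian sheaf with normalised complex $[Y\to G_{\mathbb T}]$. Let $\alpha$ be induced by the simplicial map $\mathbb Q[N_\bullet]\to N_\bullet\otimes\mathbb Q$, $[x]\mapsto x$. It is compatible with the analogous maps for $[0\to G]$ and $[Y\to0]$. Both of these induce the standard isomorphism on $H_1$, the former by Theorem A.2. Lemma 2.1 and the five lemma give the first two assertions. For the last, compose the given morphism with
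$$\mathsf M(Z)\xrightarrow{\ \Delta\ }\mathsf M(Z)^{\otimes m}\xrightarrow{\alpha^{\otimes m}}h^{\otimes m}[m],$$
which realises the cup product. ∎

**Theorem 2.1.** *Let $k$ be finitely generated, and let $v\in H^m(A)(r)$ be a Tate class. Suppose that the components of $\lambda(v)$ are $\mathbb Q_\ell$-linear combinations of cycle classes on $B_{k^s}$. Then $v$ is a $\mathbb Q_\ell$-linear combination of motivic classes.*

We need some preparation. Assume that $k$ is finitely generated, and put $F=\overline{\mathbb Q}_\ell$ and $\mathcal D=\mathrm{DA}(\mathbb T,F)$.

The semisimple algebra $\operatorname{End}(B)\otimes F$ gives a decomposition $h(B)=\bigoplus_ih_i^{\oplus n_i}$ over $k$, with $\operatorname{End}(h_i)=F$. By Theorem A.4 (1), the realisations $E_i$ of the $h_i$ are irreducible and pairwise non-isomorphic $\pi$-modules.

Since $h(B)\cong h(B)^\vee(1)$, there is an involution $i\mapsto i'$ with $h_{i'}\cong h_i^\vee(1)$. For each orbit choose a perfect pairing $\psi_i:h_i\otimes h_{i'}\to\mathbf 1(1)$ over $k$. If $i=i'$, it is symmetric or alternating, because it is unique up to a scalar. Let
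$$L\subset\widehat L:=\prod_i\mathrm{GL}(E_i)\times\mathrm{GL}(F(1))$$
be the stabiliser of the realisations of the $\psi_i$. It is a reductive group, possibly disconnected. A central cocharacter grades its representations, with $E_i$ of weight $-1$ and $F(1)$ of weight $-2$. Write $D(L)$ for the derived $\infty$-category of representations of $L$.

**Proposition 2.1.** *There is a colimit preserving $F$-linear symmetric monoidal functor $\Phi:D(L)\to\mathcal D$ with $\Phi(E_i)=h_i$ and $\Phi(F(1))=\mathbf 1(1)$.*

*Proof.* Let $d=\dim E_i$. By Theorem A.2 (3), $\bigwedge^{d+1}h_i=0$. Likewise the complement of $\mathbf 1$ in $\bigwedge^dh_i\otimes\bigwedge^dh_i^\vee$ vanishes, so $\bigwedge^dh_i$ is invertible. Theorem A.3 gives a functor $\widehat\Phi:D(\widehat L)\to\mathcal D$ with the prescribed values.

Let $Q$ be the representation of $\widehat L$ on tuples of pairings $E_i\otimes E_{i'}\to F(1)$ of the same symmetry types as the $\psi_i$. The product of their determinants is a morphism $\delta:\chi\to\operatorname{Sym}Q^\vee$, for a character $\chi$. As $F$ is algebraically closed, the open set $Q^\circ=\{\delta\ne0\}$ is the orbit $\widehat L/L$. Hence $D(L)$ is the category of $\mathcal O(Q^\circ)$-modules in $D(\widehat L)$.

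The $\psi_i$ define a morphism $\widehat\Phi(Q^\vee)\to\mathbf 1$, and thus a morphism of commutative algebras $\widehat\Phi(\operatorname{Sym}Q^\vee)\to\mathbf 1$. Its composite with $\widehat\Phi(\delta)$ is an isomorphism, since the $\psi_i$ are perfect. So it factors through the localisation $\widehat\Phi(\mathcal O(Q^\circ))$. Put $\Phi(E)=\widehat\Phi(E)\otimes_{\widehat\Phi(\mathcal O(Q^\circ))}\mathbf 1$. ∎

Consider the representation
$$V=(Y\otimes F)\oplus\bigoplus_iE_i^{\oplus n_i}\oplus(X^\vee\otimes F(1))$$
of $L$. For $j=1,2$, let $\mathfrak w_j\subset\operatorname{End}(V)$ be the part of weight $-j$. Then $\mathfrak w_1$ is a sum of copies of the $E_i$, and $\mathfrak w_2$ is a sum of copies of $F(1)$.

**Proposition 2.2.** *There are an $L$-stable Lie subalgebra $\mathfrak u\subset\mathfrak w_1\oplus\mathfrak w_2$, with unipotent group $U$, and an $F$-linear tensor functor $\Psi$ from the finite-dimensional representations of $U\rtimes L$ to the homotopy category of $\mathcal D$, such that:*

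1. *$\Psi$ extends $\Phi$ and takes short exact sequences to distinguished triangles;*
2. *$\Psi(V)\cong h$, compatibly with the filtrations and their graded pieces;*
3. *for every surjection $\mathfrak u/[\mathfrak u,\mathfrak u]\to E$ onto an irreducible $L$-module, $\Psi$ takes the resulting extension of $F$ by $E$ to a non-zero element of $\operatorname{Hom}(\mathbf 1,\Phi(E)[1])$.*

*Proof.* Let $R$ be the image of $\mathbf 1$ under the right adjoint of $\Phi$. It is a commutative algebra in $D(L)$. As $F$ has characteristic zero, we may represent it by an $L$-equivariant commutative dg algebra, and its modules by equivariant dg modules [Lu, 4.5.4.7, 4.3.3.17].

The tensor functor $N\mapsto\Phi(N)\otimes_{\Phi(R)}\mathbf 1$ on $R$-modules sends $E\otimes R$ to $\Phi(E)$. For finite-dimensional $E$ and $E'$, adjunction gives
$$\operatorname{Hom}_R(E\otimes R,E'\otimes R[n])=H^n\big((E^\vee\otimes E'\otimes R)^L\big)=\operatorname{Hom}_{\mathcal D}(\Phi E,\Phi E'[n]).$$
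So this functor is fully faithful on iterated cones of such modules. It follows that the filtered object $h$ comes from a dg module
$$(V\otimes R,\ d+\theta_1+\theta_2),\qquad\theta_j\in(\mathfrak w_j\otimes R^1)^L,$$
where
$$d\theta_1=0,\qquad d\theta_2+\tfrac12[\theta_1,\theta_1]=0.$$
For $\xi\in(\mathfrak w_j\otimes R^0)^L$, conjugation by $1+\xi$ replaces $\theta_j$ by $\theta_j-d\xi$. It is the identity on graded pieces, and it leaves $\theta_1$ unchanged if $j=2$.

Let $\mathfrak u_1\subset\mathfrak w_1$ be the smallest subspace such that the class of $\theta_1$ lies in $\mathfrak u_1\otimes H^1(R)$. It is $L$-stable. Since $L$ is reductive, we may conjugate so that $\theta_1\in\mathfrak u_1\otimes R^1$.

The image of $\theta_2$ in $(\mathfrak w_2/[\mathfrak u_1,\mathfrak u_1])\otimes R^1$ is now closed. Let $\mathfrak u_2\supset[\mathfrak u_1,\mathfrak u_1]$ be the smallest subspace of $\mathfrak w_2$ such that its class lies in $(\mathfrak u_2/[\mathfrak u_1,\mathfrak u_1])\otimes H^1(R)$. After a second conjugation, $\theta_2\in\mathfrak u_2\otimes R^1$.

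Put $\mathfrak u=\mathfrak u_1\oplus\mathfrak u_2$ and $\theta=\theta_1+\theta_2$. For a representation $E$ of $U\rtimes L$, let $\Psi(E)$ be the image in $\mathcal D$ of $(E\otimes R,d+\theta)$. This dg module is an iterated cone as above, because $\mathfrak u$ lowers weights. The construction is exact and respects tensor products, so (1) and (2) hold. The element in (3) is, up to sign, the class of the image of $\theta$ in $E\otimes R^1$. It is non-zero by the minimality of $\mathfrak u_1$ and $\mathfrak u_2$. ∎

Every irreducible representation of $L$ is a summand of a tensor product of the $E_i$ and $F(\pm1)$. Hence the realisation of $\Psi(E)$ is always a $\pi$-module placed in degree $0$. This gives a fibre functor on the representations of $U\rtimes L$. Since $F$ is algebraically closed, it is isomorphic to the forgetful functor [DM, Thm. 3.2].

We fix such an isomorphism. We obtain a homomorphism $\pi\to(U\rtimes L)(F)$ through which $\pi$ acts on the realisation $E$ of $\Psi(E)$. Let $\Gamma$ be the Zariski closure of its image.

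**Lemma 2.3.** *The group $\Gamma$ contains $U$.*

*Proof.* Under the image $\bar\Gamma$ of $\Gamma$ in $L$, the modules $E_i$ and $F(1)$ are irreducible and pairwise non-isomorphic. Their sum is faithful, so $\bar\Gamma$ is reductive. Moreover, every $\bar\Gamma$-submodule of $\mathfrak a=\mathfrak u/[\mathfrak u,\mathfrak u]$ is $L$-stable, since $\mathfrak a$ is a sum of these modules.

Let $\mathfrak a'\subset\mathfrak a$ be the image of $\operatorname{Lie}(\Gamma\cap U)$. Suppose that $\mathfrak a'\ne\mathfrak a$, and choose an irreducible quotient $E$ of the $L$-module $\mathfrak a/\mathfrak a'$. The connected group $\Gamma\cap U$ acts trivially on the resulting extension of $F$ by $E$. So $\Gamma$ acts on this extension through $\bar\Gamma$, and the extension splits over $\pi$.

On the other hand, its class in $\operatorname{Hom}(\mathbf 1,\Phi(E)[1])$ is non-zero by Proposition 2.2 (3). By Theorem A.2 (2), this group is a summand of $B(k)\otimes F$ or of $(k^\times\times P^{\rm gp})\otimes F$, and realisation is the Kummer map. The group $B(k)$ is finitely generated by the Lang–Néron theorem, and $k^\times$ is the product of a finite group and a free abelian group. For such a group $C$, the map $C\otimes\mathbb Z_\ell\to\varprojlim C/\ell^n$ is injective. So the Kummer map is injective, a contradiction.

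Thus $\mathfrak a'=\mathfrak a$. As $\mathfrak u$ is nilpotent, $\Gamma\cap U=U$. ∎

*Proof of Theorem 2.1.* Put $E=\bigwedge^mV^\vee(r)$, so that $\Psi(E)=\bigwedge^mh^\vee(r)$ and $v\in E^\Gamma$. By Lemma 2.3, $v$ lies in the $L$-module $E^U$. There are no $\pi$-invariants in non-zero weight, so $v$ lies in the weight zero part $E'$ of $E^U$.

The group $U$ acts trivially on $E_0=W_0E/W_{-1}E$, and $E'$ embeds in $E_0$. Choose an $L$-equivariant retraction $E_0\to E'$. The composite
$$f:E_0\to E'\subset E$$
is equivariant for $U\rtimes L$, and $f(\lambda(v))=v$.

The motive $\Psi(E_0)=\Phi(E_0)$ is a sum of motives $\bigwedge^{2j}h(B)^\vee(j)$, indexed as in (2.1). Since $\lambda(v)$ is Galois invariant, we may average and assume that the cycles in the hypothesis are defined over $k$. By Theorem A.2 (1), $\lambda(v)$ is then the realisation of a morphism $c:\mathbf 1\to\Psi(E_0)$. Hence $v$ is the realisation of $\Psi(f)\circ c$.

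By Lemma 2.2 and Theorem A.1 (1), $v$ lies in the $F$-span of the motivic classes. It therefore lies in their $\mathbb Q_\ell$-span. ∎

## 3 Algebraic classes

### 3.1 Models

In 3.1 and in Theorem 3.1, $S$ is standard with generator $t$, and $A$ is split. Thus $\mathbb T=\mathbb G_m$ and $u(y)=u_0(y)t^{b(y)}$. Here $u_0(y)\in G(k)$, and $b:Y\to X^\vee$ is injective with finite cokernel. We recall Mumford's construction [Mu].

Let $\Sigma$ be a locally finite decomposition of $X^\vee\otimes\mathbb R$ into rational polytopes, stable under $b(Y)$. We assume that no polytope meets any of its non-trivial translates. The cones over $\Sigma\times\{1\}$ define a torus embedding of $T\times\mathbb G_m$. Its contracted product with $G$ over $T$ is a scheme
$$t:\mathcal W\to\mathbb A^1,\qquad t^{-1}(\mathbb G_m)=G_{\mathbb T},$$
which is locally of finite type and log smooth over $\mathbb A^1$. The action of $Y$ extends to $\mathcal W$. Let $\widetilde A$ be the scheme-theoretic fibre at $0$.

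A polytope $\tau\in\Sigma$ gives open subschemes $\mathcal W_\tau\supset G_{\mathbb T}$ of $\mathcal W$ and $A_\tau=\mathcal W_\tau\cap\widetilde A$ of $\widetilde A$. We have $A_\tau\cap A_{\tau'}=A_{\tau\cap\tau'}$, which is empty if $\tau$ and $\tau'$ are disjoint. So $\widetilde A$ is a Zariski $Y$-torsor over a scheme
$$A_\Sigma=\widetilde A/Y.$$
With its log structure, $A_\Sigma$ is a proper model of $A$ [KKN4]. It is projective for suitable $\Sigma$ [Mu, KKN5].

Subdivisions of $\Sigma$ give a cofinal system of log modifications of $A_\Sigma$. We call $\Sigma$ *smooth* if $\mathcal W$ is smooth over $k$; the scheme $A_\Sigma$ need not be reduced. By toroidal resolution [KKMS], every $\Sigma$ has a smooth subdivision for which the log modification is projective.

Let $\mathcal F$ be a Zariski sheaf of spectra on $k$-schemes of finite type. We extend it to schemes locally of finite type by the sheaf property. Then
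$$\mathcal F(A_\Sigma)=\mathcal F(\widetilde A)^{hY}=\big(\varprojlim_\tau\mathcal F(A_\tau)\big)^{hY},$$
where all limits are homotopy limits.

A cocharacter in the relative interior of the cone over $\tau$ extends to an action of the multiplicative monoid $\mathbb A^1$. This action contracts both $\mathcal W_\tau$ and $A_\tau$ onto the closed stratum $O_\tau$. So $\mathcal F(\mathcal W_\tau)\cong\mathcal F(A_\tau)$ if $\mathcal F$ is $\mathbb A^1$-invariant. The poset $\Sigma$ has contractible nerve. For $\mathbb A^1$-invariant $\mathcal F$ we thus obtain a map
$$\mathrm{sp}:\mathcal F(A_\Sigma)\cong\big(\varprojlim_\tau\mathcal F(\mathcal W_\tau)\big)^{hY}\longrightarrow\big(\varprojlim_\tau\mathcal F(G_{\mathbb T})\big)^{hY}=\mathcal F(Z).\tag{3.1}$$
It is natural in $\mathcal F$. Its composite with $\mathcal F(\mathcal W)^{hY}\to\mathcal F(A_\Sigma)$ is restriction to $G_{\mathbb T}$.

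Write $H^m_{\log}(A_\Sigma)$ for the $\ell$-adic log étale cohomology of the log geometric fibre.

**Lemma 3.1.** *There is a canonical isomorphism $H^m_{\log}(A_\Sigma)\cong H^m(A)$. Under it, the natural map $H^m(A_{\Sigma,k^s},\mathbb Q_\ell)\to H^m_{\log}(A_\Sigma)$ is $\mathrm{sp}$ followed by restriction to $Z_1$.*

*Proof.* We work over $k^s$, first with coefficients $\Lambda=\mathbb Z/\ell^\nu$. For $n$ invertible in $k$, let $j_n:G\times\mathbb G_m\to\mathcal W_\tau$ be the map $(g,z)\mapsto(g,z^n)$. By log smoothness, the tame nearby cycles $\varinjlim_n(Rj_{n*}\Lambda)|_{A_\tau}$ compute the log geometric cohomology of $A_\tau$, see [Na] and [Ill, §8].

The complexes $\Lambda$ and $Rj_{n*}\Lambda$ are equivariant for the $n$-th power of the contracting cocharacter. By the contraction lemma [Bra, Lem. 6], their cohomology on $\mathcal W_\tau$, and also on $A_\tau$, maps isomorphically to their cohomology on $O_\tau$. We get a commutative square
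$$\begin{array}{ccc}
R\Gamma(\mathcal W_\tau,\Lambda)&\xrightarrow{\ \sim\ }&R\Gamma(A_\tau,\Lambda)\\
\downarrow&&\downarrow\\
\varinjlim_nR\Gamma(G\times\mathbb G_m,\Lambda)&\xrightarrow{\ \sim\ }&R\Gamma_{\log}(A_\tau,\Lambda).
\end{array}$$
The group $H^1(\mathbb G_m,\Lambda)$ dies in the colimit. So restriction to $z=1$ identifies the lower left corner with $R\Gamma(G,\Lambda)$.

The square is natural in $\tau$ and compatible with $Y$ and with the log fundamental group. Pass to $\mathbb Q_\ell$-coefficients, take the limit over $\tau$ and then homotopy fixed points, and apply Lemma 2.1.

The torsors used in Lemma 2.1 extend to Kummer étale torsors on $\mathcal W$, whose restrictions to $\widetilde A$ come from $\ell^n:A\to A$. So the isomorphism is the one defined by these isogenies and cup products. In particular it is compatible with subdivision and base change. ∎

### 3.2 The $K$-theory of models

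From now on $K$ denotes non-connective $K$-theory with rational coefficients. The Chern character gives maps
$$\mathrm{ch}_r:K_{2r-m}(A_\Sigma)\to KH_{2r-m}(A_\Sigma)\to H^m(A)(r).$$
If $A_\Sigma$ is projective, $K_0(A_\Sigma)$ is the rational Grothendieck group of vector bundles.

**Theorem 3.1.** *Let $m\ge2r$. The image of $\mathrm{ch}_r$ consists of motivic classes. If $\Sigma$ is smooth, every motivic class in $H^m(A)(r)$ comes from $K_{2r-m}(A_\Sigma)$.*

*Proof.* Apply (3.1) to $KH$, to motivic cohomology and to étale cohomology. By naturality and Lemma 3.1, $\mathrm{ch}_r$ is the composite
$$K_{2r-m}(A_\Sigma)\to KH_{2r-m}(A_\Sigma)\xrightarrow{\mathrm{sp}}\pi_{2r-m}K(Z)\to H^m_{\mathcal M}(Z,\mathbb Q(r))\to H^m(A)(r).$$
Here $KH(Z)=K(Z)$, because $G_{\mathbb T}$ is smooth. This proves the first assertion.

The third arrow is split surjective by Theorem A.1 (2). The restriction $K(\mathcal W)^{hY}\to K(Z)$ factors through the first two arrows. So it suffices to show that this restriction is surjective on $\pi_n$ for $n\le0$.

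Write $K'$ for the rational $K$-theory of coherent sheaves. Since $\mathcal W$ is regular, localisation and dévissage give fibre sequences
$$K'(\mathcal V\cap\widetilde A)\to K(\mathcal V)\to K(G_{\mathbb T})$$
for quasi-compact open $\mathcal V\supset G_{\mathbb T}$. They are natural for inclusions and for the action of $Y$. Take the limit over $\mathcal V$ and then homotopy fixed points. Zariski descent along $\widetilde A\to A_\Sigma$ gives a fibre sequence
$$K'(A_\Sigma)\to K(\mathcal W)^{hY}\to K(Z).$$
As $A_\Sigma$ is a noetherian scheme, $K'_{n-1}(A_\Sigma)=0$ for $n\le0$. This gives the surjectivity. ∎

*Remark 3.1.* The classes just constructed come from $K(\mathcal W)^{hY}$. They therefore extend compatibly to all the thickenings $(\mathcal W\otimes k[t]/t^e)/Y$ of $A_\Sigma$.

Now let $S$ be any log point as in section 2, and drop the assumption that $A$ is split. Over a standard log point, projective models of a non-split $A$ are obtained by descent from Galois stable decompositions $\Sigma$.

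**Definition 3.1.** Let $m\ge2r$. A $\pi$-invariant class $v\in H^m(A)(r)$ is *algebraic* if, for every standard log point $s\to S$, its pullback is $\mathrm{ch}_r$ of an element of $K_{2r-m}$ of a projective model of $A_s$.

For $m=2r$ this is the condition of [IKNU, 1.4], which is imposed there only for geometric $s$. We allow all $s$, including $s=S$ when $S$ is standard. Taking the $r$-th Adams component, one may assume that the class comes from $\operatorname{gr}^r_\gamma K_0$, or from $\operatorname{gr}^r_\gamma KH_{2r-m}$, as required in [IKNU, KNU2].

**Lemma 3.2.** *Let $m\ge 2r$, and let $v\in H^m(A)(r)$ be $\pi$-invariant. If $v$ is motivic over a finite Galois extension of $k$ splitting $A$, then $v$ is algebraic.*

*Proof.* A standard log point $s\to S$ with field $k'$ is given by $k\to k'$ and a homomorphism $P\to k'^\times\times t^{\mathbb N}$. These define a morphism $\mathbb G_{m,k'}\to\mathbb T$, along which $M$ pulls back to the 1-motive of $A_s$. So the pullback of $v$ is motivic over a finite Galois extension $k''/k'$.

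Choose a Galois stable smooth $\Sigma$ with projective model, and apply Theorem 3.1 over $k''$. Push the resulting class forward to $k'$ and divide by $[k'':k']$. ∎

### 3.3 The Tate conjecture

**Theorem 3.2.** *Let $A$ be a log abelian variety over a log point with finitely generated field $k$, and let $v\in H^m(A)(r)$ be a Tate class with $m\ge2r$. If the components of $\lambda(v)$ are $\mathbb Q_\ell$-linear combinations of cycle classes on $B_{k^s}$, then $v$ is a $\mathbb Q_\ell$-linear combination of algebraic classes.*

*In particular, if the Tate conjecture holds for $B$ over a finite Galois extension splitting $A$, then the algebraic classes span the Tate classes of $A$ for all $m\ge2r$.*

*Proof.* Let $k'/k$ be a finite Galois extension splitting $A$. By Theorem 2.1, $v=\sum c_iv_i$ with $c_i\in\mathbb Q_\ell$ and $v_i$ motivic over $k'$. Galois conjugates of motivic classes are motivic. So we may replace each $v_i$ by its average over $\operatorname{Gal}(k'/k)$, and Lemma 3.2 applies. For the last assertion, note that the components of $\lambda(v)$ are Tate classes on $B_{k'}$. ∎

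**Corollary 3.1.** *The algebraic classes span the Tate classes of $A$ for all $m\ge 2r$ in each of the following cases:*

1. *$\dim B\le3$, for example $A$ is totally degenerate;*
2. *$k$ is finite.*

*Proof.* In case (1), the Tate conjecture for $B$ follows from Theorem A.4 (1) and the hard Lefschetz theorem. In case (2), it follows from the Hodge conjecture for CM abelian varieties [OA1] by Milne's theorem [Mi1]; see [Mi2, Thm. 3.1]. ∎

Over a standard log point, the conclusion of Corollary 3.1 gives Conjectures 1.6 and 1.7 (2) of [KNU2] for the projective models of $A$. Over a finite field we also obtain their stronger Conjecture 1.10. In it, $K_{0,\lim}$ denotes the colimit of $K_0$ over log modifications.

**Corollary 3.2.** *Let $S$ be a standard log point over a finite field, $C$ a log Tate curve over $S$, and $A_\Sigma$ a projective model of $A$. For $m\ge2r$, the map*
$$\mathbb Q_\ell\otimes\operatorname{gr}^{m-r}K_{0,\lim}(A_\Sigma\times C^{m-2r})\to H^m(A)(r)^\pi$$
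*of [KNU2, 1.10] is surjective.*

*Proof.* Corollary 3.1 applies to the model $A_\Sigma\times C^{m-2r}$. Let $e$ generate $H^1(C)^\pi$. By [KNU2, 1.11], it remains to show that each Tate class is the image of $e^{m-2r}$ under an equivariant map $\operatorname{Sym}^{m-2r}H^1(C)\to H^m(A)(r)$.

By averaging we may assume that $A$ is split. The extension class of $G$ and the points $u_0(y)$ are torsion, so $H^1(A)\cong H^1(B)\oplus H^1(C)^{\oplus\dim T}$. Hence
$$H^m(A)(r)=\bigoplus_iN_i\otimes\operatorname{Sym}^iH^1(C),$$
where $N_i$ is a $\operatorname{Gal}(k^s/k)$-module of weight $m-2r-i$. The invariants are $N_{m-2r}^\pi\otimes e^{m-2r}$, as required. ∎

### 3.4 The Hodge conjecture

Let $k=\mathbb C$. When $S$ is standard, the quotient of $\mathcal W$ by $Y$ over a small disc is a family of abelian varieties $G(\mathbb C)/u_t(Y)$ with special fibre $A_\Sigma$. Their lattices and Hodge filtrations are those of the 1-motives $M_t$. So $H^m(A,\mathbb Q)$ is the limit Hodge structure of this family. For $m=2r$, Definition 2.1 therefore gives the classes considered in the log Hodge conjecture [IKNU, 5.2.6].

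**Theorem 3.3.** *Let $A$ be a log abelian variety over a log point with field $\mathbb C$. A Hodge class $v\in H^m(A,\mathbb Q)(r)$, with $m\ge2r$, is algebraic if and only if the components of $\lambda(v)$ are classes of algebraic cycles on $B$ with rational coefficients.*

*Proof.* Suppose that the components are algebraic. Choose a finitely generated field $k_0\subset\mathbb C$ over which $M$ is defined and split. The class $v$ is a Hodge tensor of $M_1$. By Theorem A.4 (2), it is fixed by $\operatorname{Gal}(\bar k_0/k_0)$ after a finite extension of $k_0$. It is also fixed by the geometric monodromy, so it is a Tate class over $k_0$.

By Theorem 2.1, $v$ lies in the $\mathbb Q_\ell$-span of the motivic classes. These form a $\mathbb Q$-subspace of $H^m(A,\mathbb Q)(r)$, by the comparison of Betti and étale realisations. Since $v$ is rational, it lies in that subspace. By Lemma 3.2 it is algebraic.

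Conversely, suppose that $v$ is algebraic. Pull back to the standard log point given by a local homomorphism $P\to\mathbb N$; this does not change $M_1$. By Theorem 3.1 and restriction to $t=1$, the class $v$ is the realisation of a morphism $\mathsf M(Z_1)\to\mathbf 1(r)[m]$ over $\mathbb C$.

Write $h$ also for its fibre at $1$. The maps $\alpha^{\otimes i}\circ\Delta$ give a morphism
$$\mathsf M(Z_1)\to\bigoplus_{i=0}^{2\dim A}\big({\textstyle\bigwedge^i}h\big)[i].$$
Its realisation is an isomorphism by Lemma 2.1, so it is an isomorphism by Theorem A.2 (4). Hence $v$ is the realisation of a morphism $\mathbf 1\to\bigwedge^mh^\vee(r)$.

The target has a finite filtration realising $W$. Its graded piece of weight $w$ is a sum of motives $\bigwedge^ih(B)^\vee(j)$ with $i-2j=w$. Moreover
$$\operatorname{Hom}\big(\mathbf 1,{\textstyle\bigwedge^i}h(B)^\vee(j)\big)\subset H^i_{\mathcal M}(B,\mathbb Q(j)).$$
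The right side vanishes for $i>2j$ and equals $CH^j(B)_{\mathbb Q}$ for $i=2j$. So our morphism lifts to the step of weight $\le0$. Its image in the piece of weight $0$ is a collection of cycles with class $\lambda(v)$. ∎

**Corollary 3.3.** *If the Hodge conjecture holds for $B$, then every Hodge class on $A$ with $m\ge 2r$ is algebraic. This applies if $\dim B\le5$, or if $B$ is of CM type.*

*Proof.* The components of $\lambda(v)$ are Hodge classes on $B$. The Hodge conjecture for $B$ is classical in dimension at most $3$. See [Ma] for dimension at most $5$, and [OA1] for CM type. ∎

The case $B=0$ uses no result on the classical conjecture.

**Corollary 3.4.** *Let $A$ be totally degenerate over the standard complex log point, and let $A_\Sigma$ be a projective model with $\Sigma$ smooth. Then every Hodge class in $H^{2r}(A,\mathbb Q)(r)$ is a rational linear combination of the classes $\mathrm{ch}_r$ of vector bundles on $A_\Sigma$.*

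*Proof.* Such a class is motivic by the proof of Theorem 3.3. Apply Theorem 3.1. ∎

**Example 3.1.** Let $\mathcal K$ be an imaginary quadratic field, $n\ge2$, and $X=Y=\mathcal O_{\mathcal K}^n$. Let $\mathcal H$ be the largest torsion-free quotient of $\operatorname{Sym}^2_{\mathbb Z}Y$ in which $ax\cdot y=x\cdot\bar ay$ for all $a\in\mathcal O_{\mathcal K}$. Choose an injective homomorphism $q:\mathcal H\to\mathbb C^\times\times t^{\mathbb Z}$ whose second component is positive definite. Then $u(y)(x)=q(x\cdot y)$ defines a totally degenerate $A$ of dimension $2n$, with an action of $\mathcal O_{\mathcal K}$.

Both graded pieces of $H^1(A,\mathbb Q)$ have dimension $n$ over $\mathcal K$, and the monodromy is unipotent and $\mathcal K$-linear. So the Weil classes $\bigwedge^{2n}_{\mathcal K}H^1(A,\mathbb Q)(n)$ form a two-dimensional space of Hodge classes.

The leading term of a Hodge class in $H^2(A,\mathbb Q)(1)$ is an endomorphism of $Y\otimes\mathbb Q$ which is self-adjoint for the real part of every hermitian form. Such an endomorphism is a rational scalar. So the Weil classes are not generated by divisors. By Corollary 3.4 they come from vector bundles on $A_\Sigma$, for every $n$ and every $\mathcal K$.

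Our last result extends, over $\mathbb C$, the semisimplicity theorem of [Zha] from endomorphisms to all correspondences.

**Corollary 3.5.** *Let $A$ be any log abelian variety of dimension $g$ over a complex log point.*

1. *The cup product pairing between the algebraic classes in $H^{2r}(A)(r)$ and in $H^{2g-2r}(A)(g-r)$ is perfect.*
2. *The algebraic classes in $H^{2g}(A\times A)(g)$ form a semisimple $\mathbb Q$-algebra of endomorphisms of $H^*(A,\mathbb Q)$.*

*Proof.* Algebraic classes are Hodge classes, since they are motivic on $Z_1$. By Theorem 3.3, the space $\mathcal E$ in (2) consists of the graded endomorphisms $f$ of the mixed Hodge structure $H^*(A,\mathbb Q)$ which commute with monodromy and for which $\operatorname{gr}^Wf$ is a matrix of algebraic correspondences of $B$. In particular $\mathcal E$ is an algebra.

Choose a polarisation of $A$ and a local homomorphism $P\to\mathbb N$. For small $t$, the quotient $A_t=G(\mathbb C)/u_t(Y)$ is a polarised abelian variety with cohomology $H^*(A,\mathbb Q)$. Its Hodge filtration differs from that of $A$ by the exponential of a multiple of the logarithm of monodromy. So the classes in (1) and (2) are Hodge classes on $A_t$ and $A_t\times A_t$.

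Let $\mathsf L$ and $\mathsf\Lambda$ be the Lefschetz operator of the polarisation and its $\mathfrak{sl}_2$-partner. They commute with monodromy and are morphisms of mixed Hodge structures up to twist. On
$$\operatorname{gr}^WH^*(A,\mathbb Q)=H^*(B,\mathbb Q)\otimes{\textstyle\bigwedge^*}(Y^\vee\oplus X),$$
each is the sum of the corresponding operator for $B$ and a rational operator on the second factor. The operators for $B$ are algebraic by Lieberman's theorem [Kl, 2A11].

Hodge's involution $*$ is a polynomial in $\mathsf L$ and $\mathsf\Lambda$. By Theorem 3.3 it therefore preserves algebraic classes, and the adjunction $f\mapsto f^\dagger$ for the form $\int x\cup *y$ preserves $\mathcal E$. The Hodge–Riemann relations on $A_t$ give $\int v\cup *v>0$ and $\operatorname{Tr}(ff^\dagger)>0$ for non-zero algebraic $v$ and non-zero $f\in\mathcal E$. The first inequality proves (1). The second shows that $\mathcal E$ has no non-zero nilpotent ideal, which proves (2). ∎

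## A Appendix: Motives of semi-abelian varieties

For a $k$-scheme $\mathcal X$ of finite type and a field $F\subset\overline{\mathbb Q}_\ell$, let $\mathrm{DA}(\mathcal X,F)$ be the symmetric monoidal stable $\infty$-category of étale motives. It is unchanged by purely inseparable extensions of $k$. We write $\mathsf M(-)$ for the homological motive of a smooth scheme.

**Theorem A.1.**

1. *Homomorphisms between constructible motives commute with extension of $F$. The $\ell$-adic realisation is an exact tensor functor on these motives.*
2. *On $k$-schemes of finite type, rational homotopy $K$-theory $KH$ and motivic cohomology are $\mathbb A^1$-invariant Zariski sheaves of spectra. The Chern character is an equivalence $KH\cong\bigoplus_rR\Gamma_{\mathcal M}(-,\mathbb Q(r))[2r]$.*

*Proof.* See [Ay], [CD, §§14–16] and [Ci]. ∎

For a semi-abelian variety $H$ over $k$, let $\mathsf M_1(H)$ be the motive of the sheaf $H\otimes\mathbb Q$, and put $h(H)=\mathsf M_1(H)[-1]$. We use the same notation for their pullbacks to $\mathcal X$.

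**Theorem A.2.**

1. *The functor $h$ takes short exact sequences to triangles, $h(\mathbb G_m)=\mathbf 1(1)$, and the realisation of $h(H)$ is $V_\ell H$. The map $[x]\mapsto x$ induces $\mathsf M(H)\cong\bigoplus_i(\bigwedge^ih(H))[i]$.*
2. *Over $k$ we have $\operatorname{End}(h(B))=\operatorname{End}(B)\otimes F$, and a polarisation gives $h(B)\cong h(B)^\vee(1)$. Over a smooth $\mathcal X$ we have $\operatorname{Hom}(\mathbf 1,h(H)[1])=H(\mathcal X)\otimes F$, and a point realises to its Kummer class.*
3. *A summand of $h(B)^{\otimes a}\otimes h(B)^{\vee\otimes b}$ over $k$ with zero realisation is zero.*
4. *Over $\mathbb C$, realisation is conservative on the thick subcategory generated by Tate twists of motives of abelian varieties.*

*Proof.* See [AEH, AHP] for (1), [BVK] for (2), [Ki] for (3), and [Wi, Thm. 1.12] for (4). ∎

**Theorem A.3.** *Let $\mathcal D$ be an $F$-linear presentably symmetric monoidal stable $\infty$-category. Let $h_1,\dots,h_n$ be objects such that $\bigwedge^{d_i+1}h_i=0$ and $\bigwedge^{d_i}h_i$ is invertible. Then there is a colimit preserving $F$-linear symmetric monoidal functor $D(\prod_i\mathrm{GL}_{d_i})\to\mathcal D$ sending the $i$-th standard representation to $h_i$.*

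*Proof.* For one factor this is the universal property of [Iw, Thm. 1.7]. The category for a product of groups is the tensor product of the categories for the factors [BFN, Thm. 1.2]. ∎

**Theorem A.4.** *Let $k$ be finitely generated over its prime field.*

1. *The Galois module $V_\ell B$ is semisimple, with endomorphism algebra $\operatorname{End}(B)\otimes\mathbb Q_\ell$.*
2. *If $k\subset\mathbb C$, every Hodge tensor of a 1-motive over $k$ is fixed, in the $\ell$-adic realisation, by an open subgroup of $\operatorname{Gal}(\bar k/k)$.*

*Proof.* Part (1) is due to Tate, Zarhin, Mori and Faltings, see [MB, Ch. XII] and [FW, Ch. VI]. Part (2) follows from the absoluteness of these tensors [Bry, Thm. 2.2.5], see also [An]. ∎
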